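# The steady state of the boundary-driven non-compact XXZ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of the q-Hahn process with reservoirs, that is, of the open non-compact XXZ chain. The solution holds for every spin, length, anisotropy and pair of reservoirs. To our knowledge it was previously available only for spin $\frac12$ and in the rational limit. We find that the parameters of product states evolve as a closed XXZ chain with one extra site, and the symmetry of its Hamiltonian solves the open problem. From the solution we prove the large deviation principle for the density profile at weak asymmetry. The rate function is non-local. It is an infimum over an auxiliary profile in two regimes and a supremum in a third.

**Contents.** 1 Introduction · 2 The closed chain and its Hamiltonian · 3 The open q-Hahn process and its steady state · 4 From the open process to a closed XXZ chain · 5 Large deviations at weak asymmetry · 6 Limiting cases · 7 Conclusion · A Special functions

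## 1 Introduction

Few steady states with long-range correlations are known exactly. The standard example is the open exclusion process [2]. Its solution gave the non-local large deviation functional of the density, both without a bulk field [3] and with a weak one [4]. Macroscopic fluctuation theory [5] predicts similar functionals for models with unbounded occupation numbers and convex quadratic mobility. They were computed in [6] without a field and in [7] with a field. These computations assume a dynamical large deviation principle, and the unbounded occupation numbers are a serious obstacle to proving it, see the discussion in [13].

Non-compact spin chains offer a microscopic route. Frassek [1] showed that a diagonal similarity transformation turns the Hamiltonian of the non-compact spin $s$ XXZ chain into the Markov matrix of a q-Hahn process [8, 9]. Integrable reservoirs for this process were introduced in [10].

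The steady state with these reservoirs has been found in two special cases.

- In the rational limit one obtains the harmonic process [11]. It was solved in [12], and its large deviations were derived in [13]. This process has no bulk field.
- For $s=\frac12$ one obtains the model of Sasamoto and Wadati [14]. Its steady state was written as an iterated Jackson integral in [15].

As far as we know, the asymmetric chain of general spin has remained unsolved. We also know of no microscopic derivation of the functionals with a field for any spin.

Here we settle both questions. The first result is the steady state (3.6). The second is the large deviation principle with rate function (5.4). The idea is to apply the correspondence of [1] to a second, hidden process. For special reservoirs the fugacities of a product state perform a closed q-Hahn process. That process is reversible, because it is conjugate to the XXZ Hamiltonian, and stationarity follows in one line. Analytic continuation then removes the restriction on the reservoirs.

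Several ingredients have predecessors. Hidden parameters were used for symmetric models in [13, 16, 17]. Closed processes of shocks appear for special reservoirs of the exclusion process in [18]. Our relation (4.5) is a form of the q-Hahn duality of [9, 19]. Bidiagonal matrices were used for weak asymmetry in [4], and steady states were written as marginals of two layers in [20].

Section 2 collects the facts about the closed chain that we need. Section 3 states the solution and Section 4 proves it. Section 5 states and proves the large deviation principle. We discuss limiting cases in Section 6 and conclude in Section 7. Two summation formulas are derived in Appendix A.

## 2 The closed chain and its Hamiltonian

Fix $0<\gamma<1$ and a real spin $s>0$, and put $\mu=\gamma^{2s}$. The deformation parameter of the spin chain is $q=\gamma^{1/2}$. We write $(a)_m=\prod_{i=0}^{m-1}(1-a\gamma^i)$ and define

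$$p(m)=\frac{(\mu)_m}{(\gamma)_m},\qquad g(w)=\sum_{m\ge0}p(m)w^m=\frac{(\mu w)_\infty}{(w)_\infty},\qquad \Phi(w)=\sum_{k\ge1}\frac{w^k}{1-\gamma^k}, \tag{2.1}$$

for $|w|<1$. In the q-Hahn process, $k$ of the $m$ particles on a site hop to the right at rate $\mu^kc(m,k)$ and to the left at rate $c(m,k)$, where

$$c(m,k)=\frac{p(m-k)}{(1-\gamma^k)\,p(m)},\qquad 1\le k\le m. \tag{2.2}$$

These are the rates of [1] multiplied by $\mu$.

Consider a closed chain with occupation numbers $n_x$. Conjugation with $\mu^{\frac12\sum_x xn_x}$ gives both directions the coefficient $\mu^{k/2}c(m,k)$. By [1] the resulting operator is, up to a constant factor, the $U_q(sl_2)$ invariant XXZ Hamiltonian. It is symmetric once the basis vectors are normalised with $p$. For the process this says that the weights

$$\prod_x p(n_x)\,\mu^{xn_x} \tag{2.3}$$

satisfy detailed balance. This can be checked directly for every real $s>0$, using $p(m)c(m,k)=p(m-k)/(1-\gamma^k)$.

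We also need the action of the hopping terms on the function $g$:

$$\sum_{k=1}^n\mu^kc(n,k)\big[g(\gamma^kw)-g(w)\big]=\big[\Phi(\mu\gamma^nw)-\Phi(\mu w)\big]g(w), \tag{2.4}$$

$$\sum_{k=1}^nc(n,k)\big[g(\gamma^{-k}w)-g(w)\big]=\big[\Phi(\gamma^{-n}w)-\Phi(w)\big]g(w). \tag{2.5}$$

Both hold whenever all arguments lie in the unit disc. They are proved in Appendix A.

## 3 The open q-Hahn process and its steady state

The open process lives on the sites $1,\dots,N$, with configurations $m=(m_1,\dots,m_N)$. Particles hop with the rates of Section 2 and are removed when they leave the chain. In addition, $k\ge1$ particles are inserted at site $1$ and at site $N$ with the respective rates

$$\frac{(\mu\theta_-)^k}{1-\gamma^k}\qquad\text{and}\qquad\frac{\theta_+^k}{1-\gamma^k}. \tag{3.1}$$

Up to parametrisation these are the reservoirs of [10]. We allow $0<\theta_-<\mu^{-1}$ and $0<\theta_+<1$, which is the full range of positive parameters with finite total insertion rate. We abbreviate $|m|=\sum_xm_x$, $p(m)=\prod_xp(m_x)$ and $\theta^m=\prod_{x=1}^N\theta_x^{m_x}$.

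For $x\ge1$ define an operator $T_x$ and functions $F_x(\theta;\cdot)$ on the non-negative integers by

$$(T_xf)(i)=\theta_-\mu^x\gamma^if(i)+(1-\mu^x\gamma^i)f(i+1),\qquad F_x(\theta;i)=\prod_{l=0}^{i-1}\frac{\theta-\theta_-\mu^x\gamma^l}{1-\mu^x\gamma^l}. \tag{3.2}$$

One sees at once that

$$T_xF_x(\theta;\cdot)=\theta\,F_x(\theta;\cdot). \tag{3.3}$$

For a configuration $k$ we set

$$\Psi(k)=\big(T_1^{k_1}\cdots T_N^{k_N}F_{N+1}(\theta_+;\cdot)\big)(0). \tag{3.4}$$

This is a polynomial in $\theta_\pm$. Suppose that $j_x$ of the $k_x$ factors $T_x$ raise the index, and put $J_x=j_1+\dots+j_x$. Summing over the order of these factors produces Gaussian binomials in base $\gamma$:

$$\Psi(k)=\sum_{0\le j_x\le k_x}F_{N+1}(\theta_+;J_N)\prod_{x=1}^N\begin{bmatrix}k_x\\ j_x\end{bmatrix}\big(\theta_-\mu^x\gamma^{J_{x-1}}\big)^{k_x-j_x}\big(\mu^x\gamma^{J_{x-1}}\big)_{j_x}. \tag{3.5}$$

**The steady state.** *For all $N$, $s$, $\gamma$ and $\theta_\pm$ as above, the open process has the unique stationary distribution*

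$$\pi(m)=\frac1Z\,p(m)\sum_{m'}p(m')\,\Psi(m+m'). \tag{3.6}$$

*The sum runs over all configurations $m'$ and converges, and $Z$ is the finite normalising constant.*

The polynomial $\Psi$ has two further descriptions, which we prove together with (3.6).

**Exit probabilities.** Start the mirrored process, with rate $\mu^kc$ to the left and $c$ to the right, from a configuration $k$ and without insertions. Let $\ell$ be the number of particles that eventually leave on the left. Then

$$\Psi(k)=\mathbb E_k\big[\theta_-^{\ell}\,\theta_+^{|k|-\ell}\big]. \tag{3.7}$$

In particular every term in (3.6) is positive.

**Mixtures of product states.** Put $\theta_0=\theta_-$ and $\theta_{N+1}=\theta_+$. Suppose that one of the following conditions holds for an integer $n\ge0$. Each way of writing $n=n_0+\dots+n_N$ with non-negative integers then defines a profile $\theta$:

$$\begin{aligned}\text{(i)}\quad&\theta_-=\gamma^n\theta_+,&&\theta_x=\gamma^{n_x}\theta_{x+1},\\ \text{(ii)}\quad&\theta_+=\mu^{N+1}\gamma^n\theta_-,&&\theta_{x+1}=\mu\gamma^{n_x}\theta_x.\end{aligned} \tag{3.8}$$

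Let $\langle\cdot\rangle$ be the average over these profiles with probabilities proportional to

$$\prod_{x=0}^Np(n_x)\prod_{x=1}^N\theta_x^{2s}. \tag{3.9}$$

Then

$$\Psi(k)=\langle\theta^k\rangle. \tag{3.10}$$

With $G(\theta)=\prod_{x=1}^Ng(\theta_x)$, formula (3.6) becomes $\pi\propto\langle G(\theta)^2\,\nu_\theta\rangle$. Here $\nu_\theta(m)=p(m)\theta^m/G(\theta)$ is a product probability measure.

## 4 From the open process to a closed XXZ chain

We first rewrite the master equation and solve it under condition (i). We then compute the moments (3.10) and continue in $\theta_-$.

### 4.1 The master equation

Write a measure as $p(m)f(m)$. By (2.2) its balance equation, divided by $p(m)$, reads

$$(\mathcal D+\mathcal V)f=0, \tag{4.1}$$

where

$$\mathcal Df(m)=\sum_{x=1}^N\sum_{k=1}^{m_x}c(m_x,k)\Big(\mu^k\big[f(m+ke_{x-1}-ke_x)-f(m)\big]+\big[f(m+ke_{x+1}-ke_x)-f(m)\big]\Big),$$

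$$\mathcal Vf(m)=\sum_{k\ge1}\frac{f(m+ke_1)+\mu^kf(m+ke_N)-\big((\mu\theta_-)^k+\theta_+^k\big)f(m)}{1-\gamma^k}.$$

Here $e_x$ is a unit vector, and we use the conventions $f(m+ke_0)=\theta_-^kf(m)$ and $f(m+ke_{N+1})=\theta_+^kf(m)$.

For example, the flow into $m$ from a hop of $k$ particles from $x-1$ to $x$ is $p(m)\mu^kc(m_x,k)f(m+ke_{x-1}-ke_x)$. For $x=1$ the same expression describes insertion. The operator $\mathcal V$ contains the gain from removals and the loss from insertions.

The operator $\mathcal D$ generates the mirrored process in (3.7), with a factor $\theta_\mp$ attached to each particle that leaves. This process has finitely many states and empties almost surely. Hence, by optional stopping, the right side of (3.7) is the only solution of

$$\mathcal Df=0,\qquad f(0)=1. \tag{4.2}$$

On the function $f(m)=\theta^m$ the operator $\mathcal V$ acts as multiplication by

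$$V(\theta)=\Phi(\theta_1)+\Phi(\mu\theta_N)-\Phi(\mu\theta_-)-\Phi(\theta_+). \tag{4.3}$$

### 4.2 The hidden chain

Under condition (i), let $(n_0,\dots,n_N)$ evolve as the closed q-Hahn process on $N+1$ sites. Under condition (ii), let it evolve as the mirrored closed process. Denote the generator by $\mathcal K$.

Up to a constant, $\prod_x\theta_x^{2s}$ equals $\prod_x\mu^{xn_x}$ in case (i) and $\prod_x\mu^{-xn_x}$ in case (ii). So (3.9) is the weight (2.3) or its mirror image. Therefore $\mathcal K$ is symmetric with respect to $\langle\cdot\rangle$.

Each hop changes exactly one $\theta_x$ with $1\le x\le N$:

- In case (i), $\theta_x\to\gamma^k\theta_x$ at rate $\mu^kc(n_{x-1},k)$, and $\theta_x\to\gamma^{-k}\theta_x$ at rate $c(n_x,k)$.
- In case (ii), $\theta_x\to\gamma^{k}\theta_x$ at rate $\mu^kc(n_x,k)$, and $\theta_x\to\gamma^{-k}\theta_x$ at rate $c(n_{x-1},k)$.

In both cases (2.4) and (2.5) give, for $|z|\le1$,

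$$\mathcal K\,g(\theta_xz)=\big[\Phi(\mu\theta_{x-1}z)-\Phi(\mu\theta_xz)+\Phi(\theta_{x+1}z)-\Phi(\theta_xz)\big]\,g(\theta_xz). \tag{4.4}$$

Since a hop changes only one variable, $\mathcal K$ obeys the Leibniz rule on products over sites.

We use (4.4) in two ways. The coefficient of $z^m$ in $\Phi(uz)g(\theta z)$ is $p(m)\sum_kc(m,k)u^k\theta^{m-k}$. Comparing coefficients therefore gives

$$\mathcal K\,\theta^m=\mathcal D\,\theta^m, \tag{4.5}$$

where $\mathcal K$ acts on $\theta$ and $\mathcal D$ acts on $m$. At $z=1$ the sum of the brackets in (4.4) telescopes, so

$$\mathcal KG=-VG. \tag{4.6}$$

Now put $f(m)=\langle\theta^mG\rangle$. By (4.3), (4.5), (4.6) and the symmetry of $\mathcal K$,

$$(\mathcal D+\mathcal V)f(m)=\big\langle G\,\mathcal K\theta^m-\theta^m\,\mathcal KG\big\rangle=0. \tag{4.7}$$

Also $\mathcal D\langle\theta^m\rangle=\langle\mathcal K\theta^m\rangle=0$. Thus $\langle\theta^m\rangle$ solves (4.2) in both cases.

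### 4.3 Proof of relation (3.10) in case (i)

Write $p_a(l)=(a)_l/(\gamma)_l$. The q-binomial theorem gives

$$\sum_{l=0}^Mp_a(l)\,p_\mu(M-l)\,a^{M-l}=p_{a\mu}(M). \tag{4.8}$$

Let $M_x=n_0+\dots+n_{x-1}$, so that $\theta_x=\theta_-\gamma^{-M_x}$. Condition on $\theta_{x+1},\dots,\theta_N$ and write $M=M_{x+1}$. Repeated use of (4.8) shows that $M_x=l$ has probability

$$\frac{p_{\mu^x}(l)\,p_\mu(M-l)\,\mu^{x(M-l)}}{p_{\mu^{x+1}}(M)}.$$

For this value of $M_x$ we have

$$F_x(\theta_x;i)=\theta_{x+1}^i\,\gamma^{i(M-l)}\,\frac{p_{\mu^x\gamma^i}(l)}{p_{\mu^x}(l)}.$$

Applying (4.8) with $a=\mu^x\gamma^i$, we obtain

$$\big\langle F_x(\theta_x;i)\,\big|\,\theta_{x+1},\dots,\theta_N\big\rangle=\theta_{x+1}^i\,\frac{p_{\mu^{x+1}\gamma^i}(M)}{p_{\mu^{x+1}}(M)}=F_{x+1}(\theta_{x+1};i). \tag{4.9}$$

In (3.4) we may thus replace $F_{N+1}(\theta_+;\cdot)$ by the average of $F_N(\theta_N;\cdot)$. By (3.3) the factor $T_N^{k_N}$ then becomes $\theta_N^{k_N}$. We repeat this for $x=N-1,\dots,1$. Since $F_1(\theta_1;0)=1$, the result is (3.10).

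### 4.4 General boundary parameters

By Sections 4.2 and 4.3, the polynomial $\Psi$ solves (4.2) for the infinitely many values $\theta_-=\gamma^n\theta_+$. It therefore does so for all $\theta_-$, which proves (3.7). The uniqueness in (4.2) now gives (3.10) in case (ii) as well.

Fix $R<\mu^{-1}$ and $r$ with $\max(\mu R,\theta_+)<r<1$. The Gaussian binomials in (3.5) are at most $1/(\gamma)_\infty$. The factors of $F_{N+1}(\theta_+;i)$ tend to $\theta_+$, and the sum has $\prod_x(k_x+1)$ terms. Hence

$$|\Psi(k)|\le Cr^{|k|}\qquad\text{for all complex }|\theta_-|\le R,$$

with $C$ independent of $k$ and $\theta_-$.

Since $p$ is bounded, $f(m)=\sum_{m'}p(m')\Psi(m+m')$ and $(\mathcal D+\mathcal V)f(m)$ are holomorphic in the disc $|\theta_-|<\mu^{-1}$. Moreover $p(m)f(m)$ is summable. At $\theta_-=\gamma^n\theta_+$ we have $f(m)=\langle\theta^mG\rangle$, so (4.1) holds there by (4.7). These points accumulate at $0$, and so (4.1) holds in the whole disc.

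Finally, the process is irreducible. It does not explode, because insertions occur at a finite total rate and only finitely many configurations have a given number of particles. For such a chain a positive summable solution of the balance equations is, after normalisation, the unique stationary distribution [25, Section 3.5]. This proves (3.6).

## 5 Large deviations at weak asymmetry

We now write $\alpha=2s$ and let $N\to\infty$ with

$$\gamma=e^{-\lambda/N},\qquad\theta_\pm=e^{\varphi_\pm}<1, \tag{5.1}$$

where $\lambda>0$ and $\varphi_\pm$ are fixed. Let $\mathcal M$ be the space of finite measures on $[0,1]$ with the weak topology. We identify a configuration $m$ with its empirical measure $N^{-1}\sum_xm_x\delta_{x/N}$. The density of the absolutely continuous part of $\rho\in\mathcal M$ is denoted by $\rho_{ac}$.

Define

$$\sigma(v)=(\alpha+v)\log|\alpha+v|-v\log|v|-\alpha\log\alpha. \tag{5.2}$$

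This function is concave on $[0,\infty)$ and convex on $[-\alpha,0]$, and it satisfies $\sigma(-\alpha-v)=\sigma(v)$. For an absolutely continuous profile $\varphi<0$ put

$$\begin{aligned}S(\rho|\varphi)&=-\int\varphi\,d\rho-\int_0^1\big[\sigma(\rho_{ac})+\alpha\log(1-e^\varphi)\big]dt,\\ A(\varphi)&=\int_0^1\big[\alpha\varphi+\sigma(\varphi'/\lambda)\big]dt,\qquad B(\varphi)=2\alpha\int_0^1\log(1-e^\varphi)\,dt-A(\varphi).\end{aligned} \tag{5.3}$$

The functional $S$ is the rate function of the local equilibrium state with fugacity $e^\varphi$. It is non-negative and vanishes at $\rho=\alpha e^\varphi(1-e^\varphi)^{-1}dt$.

There are three regimes, depending on $\Delta=\varphi_+-\varphi_-$.

| | regime | admissible profiles | opt |
|---|---|---|---|
| (a) | $\Delta\ge0$ | $\varphi'\ge0$, $\ \varphi(0)\ge\varphi_-$, $\ \varphi(1)=\varphi_+$ | inf |
| (b) | $-\lambda\alpha<\Delta<0$ | $-\lambda\alpha\le\varphi'\le0$, $\ \varphi(0)=\varphi_-$, $\ \varphi(1)=\varphi_+$ | sup |
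| (c) | $\Delta\le-\lambda\alpha$ | $\varphi'\le-\lambda\alpha$, $\ \varphi(0)=\varphi_-$, $\ \varphi(1)\ge\varphi_+$ | inf |

**The large deviation principle.** *Under $\pi$ the empirical measure satisfies the large deviation principle in $\mathcal M$ with speed $N$ and good rate function*

$$I(\rho)=\operatorname*{opt}_\varphi\big[S(\rho|\varphi)+B(\varphi)\big]-\operatorname*{opt}_\varphi B(\varphi), \tag{5.4}$$

*where $\varphi$ runs over the admissible profiles.*

Suppose that $\bar\varphi$ optimises $B$. Then $I\le S(\cdot|\bar\varphi)$ in (a) and (c), whereas $I\ge S(\cdot|\bar\varphi)$ in (b). In regime (b) the field thus suppresses fluctuations relative to local equilibrium, and $I$ is convex. This regime does not exist without a field.

The proof rests on the following asymptotics. If the empirical measures of configurations $k$ converge to $\kappa$ as $N\to\infty$, then

$$\frac1N\log\Psi(k)\longrightarrow h(\kappa)=\operatorname*{opt'}_\varphi\Big[\int\varphi\,d\kappa+A(\varphi)\Big]-\operatorname*{opt'}_\varphi A(\varphi). \tag{5.5}$$

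Here $\operatorname{opt}'$ is the supremum in (a) and (c) and the infimum in (b). We first deduce (5.4) from (5.5), and then prove (5.5) in Sections 5.2 and 5.3.

### 5.1 Proof of the large deviation principle

Let $p_0(m)=\Gamma(\alpha+m)/(\Gamma(\alpha)\,m!)$. The function $\log((1-e^{-y})/y)$ is Lipschitz on $(0,\infty)$. Comparing $p$ and $p_0$ factor by factor, we get

$$\big|\log\big(p(m)/p_0(m)\big)\big|\le Cm/N. \tag{5.6}$$

We use the theorem of Lynch and Sethuraman [21] in the following form. For $0<\vartheta<1$, the empirical measure of independent variables with law $(1-\vartheta)^\alpha p_0(m)\vartheta^m$ satisfies the large deviation principle in $\mathcal M$ with good rate function $S(\cdot|\log\vartheta)$.

By (3.6), $\pi$ is the first marginal of the law of a pair $(m,m')$ with weights $p(m)p(m')\Psi(m+m')$. Choose $\max\theta_\pm<\vartheta<1$ and take two independent copies of the above product law as reference measure. Up to normalisation, the density of the pair is

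$$\vartheta^{-|m+m'|}\,\Psi(m+m')\,\frac{p(m)p(m')}{p_0(m)p_0(m')}.$$

By (3.7) and (5.6) this is at most $1$ for large $N$. By (5.5), its logarithm divided by $N$ converges along every convergent sequence of empirical measures. In particular the limit is continuous.

Varadhan's lemma [22] now gives a large deviation principle for the pair. Its good rate function is

$$-\int\sigma(\rho_{ac})\,dt-\int\sigma(\rho'_{ac})\,dt-h(\rho+\rho')+\text{const}.$$

By the contraction principle it remains to minimise over $\rho'$. For this we use

$$\sup_{\rho'}\Big[\int\sigma(\rho'_{ac})\,dt+\int\varphi\,d\rho'\Big]=-\alpha\int_0^1\log(1-e^\varphi)\,dt.$$

In (a) and (c) the suprema over $\rho'$ and $\varphi$ commute.

In (b) we use the minimax theorem of Fan [23]. It allows the exchange if the function is convex and lower semicontinuous in a variable from a compact convex set, and concave in the other variable. This holds here, since the admissible profiles are compact in the uniform topology and $\sigma$ is convex on $[-\alpha,0]$.

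We arrive at (5.4) up to an additive constant. The constant is fixed by $\inf I=0$ and $\inf_\rho S(\rho|\varphi)=0$. In (b) this step uses the minimax theorem once more, as $S+B$ is concave in $\varphi$ and convex in $\rho$.

### 5.2 Proof of relation (5.5) in regimes (a) and (c)

By (3.7), multiplying $\theta_-$ by $1+O(1/N)$ changes $\Psi(k)$ by a bounded factor when $|k|=O(N)$. We may therefore assume condition (i) in regime (a) and condition (ii) in regime (c). By (3.10),

$$\Psi(k)=\frac{Y(k)}{Y(0)},\qquad Y(k)=\sum_{n_0+\dots+n_N=n}\ \prod_{x=0}^Np(n_x)\ \prod_{x=1}^N\theta_x^{k_x+\alpha}.$$

It suffices to show that

$$\frac1N\log Y(k)\longrightarrow\sup_\varphi\Big[\int\varphi\,d\kappa+A(\varphi)\Big].$$

By (5.6) and [21], the sum of $\prod_xp(n_x)$ over configurations near $\nu\in\mathcal M$ has exponential growth rate $\int\sigma(\nu_{ac})\,dt$, in the sense of large deviation upper and lower bounds.

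Consider regime (a), where $\log\theta_x=\varphi_-+\frac\lambda N\sum_{y<x}n_y$. Suppose that the empirical measure of the $n_x$ tends to $\nu$, which then has mass $\Delta/\lambda$. Put $\varphi^\nu(t)=\varphi_-+\lambda\nu([0,t])$. The set $\{y\le t\}$ is closed in $[0,1]^2$, so

$$\limsup\frac1N\sum_x(k_x+\alpha)\log\theta_x\le\int\varphi^\nu\,(d\kappa+\alpha\,dt).$$

By compactness, $\limsup N^{-1}\log Y(k)$ is therefore at most

$$\sup_\nu\Big[\int\sigma(\nu_{ac})\,dt+\int\varphi^\nu\,(d\kappa+\alpha\,dt)\Big].$$

Moving the singular part of $\nu$ to the origin does not decrease this expression, and it makes $\varphi^\nu$ admissible. This gives the upper bound.

For the lower bound we may assume $\Delta>0$, since otherwise $n=0$. Take an admissible $\varphi$ and $\epsilon>0$. Restrict $(n_1,\dots,n_N)$ to a small neighbourhood of $(1-\epsilon)\lambda^{-1}\varphi'\,dt$, and put the remaining particles into $n_0$. The factor $p(n_0)$ is at least a negative power of $N$. The measure $\varphi'dt$ has no atoms, so

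$$\log\theta_x=\varphi_+-\frac\lambda N\sum_{y\ge x}n_y$$

is uniformly within $O(\epsilon)$ of $\varphi(x/N)$ if the neighbourhood is small enough. Letting $N\to\infty$ and then $\epsilon\to0$ gives the lower bound.

In regime (c) we have

$$\log\theta_x=\varphi_++\frac\lambda N\Big(\alpha(N+1-x)+\sum_{y\ge x}n_y\Big).$$

The same argument applies with the two ends exchanged. Now $\varphi'=-\lambda(\alpha+\nu_{ac})$, and $\sigma(\nu_{ac})=\sigma(\varphi'/\lambda)$ by the symmetry of $\sigma$.

### 5.3 Proof of relation (5.5) in regime (b)

Neither condition in (3.8) is available here, so we work with the matrix product (3.4). We choose a profile adapted to $k$ and use the eigenvectors (3.3) to turn each $T_x$ into a stochastic matrix. The constants below do not depend on $N$ or $x$.

**Choice of the profile.** For $0\le x\le N$ put

$$E_x=e^{\xi}\,\gamma^{-(k_1+\dots+k_x)}\mu^{-x},\qquad\theta_0=\theta_-,\qquad\theta_{x+1}=\theta_x\,\frac{\mu+E_x}{1+E_x}. \tag{5.7}$$

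As $\xi$ runs over $\mathbb R$, the ratio $\theta_{N+1}/\theta_-$ runs over $(\mu^{N+1},1)$. We choose $\xi=\xi_N$ such that $\theta_{N+1}=\theta_+$.

Write $\theta_{x+1}=\gamma^{-v_x}\theta_x$. Then

$$v_x=-\frac{\alpha}{1+E_x}+O(1/N),\qquad\frac\lambda N\sum_{x=0}^Nv_x=\Delta. \tag{5.8}$$

The ratios $E_x/e^\xi$ lie in a fixed interval $[1,C]$, and $-\lambda\alpha<\Delta<0$. Hence $\xi_N$ is bounded, and the $v_x$ stay in a compact subset of $(-\alpha,0)$.

Put $b_x=\mu^x$ and $r_x=\theta_-\mu^x/\theta_x$, so that $r_{x+1}=\gamma^{\alpha+v_x}r_x$. For $x\ge1$ the three numbers $1-r_x$, $r_x-b_x$ and $1-b_x$ are at least a positive constant times $x/N$. In particular

$$F_x(\theta_x;i)=\theta_x^i\,\frac{(r_x)_i}{(b_x)_i}>0.$$

**A Markov chain.** Go through the particles of $k$ from left to right with a counter that starts at $0$. If the counter equals $i$, a particle at site $x$ leaves it unchanged with probability $r_x\gamma^i$ and raises it by one otherwise. Let $J_x$ be its value after site $x$.

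This step is $\theta_x^{-1}T_x$ conjugated with its eigenvector $F_x(\theta_x;\cdot)$. Therefore

$$\Psi(k)=\theta^k\ \mathbb E\prod_{x=1}^NR_x(J_x),\qquad R_x(i)=\frac{F_{x+1}(\theta_{x+1};i)}{F_x(\theta_x;i)}. \tag{5.9}$$

A particle at site $x$ multiplies the conditional mean of $\gamma^{-J}-r_x$ by $\gamma^{-1}$. Moreover, (5.7) gives $r_{x+1}(1+E_x/\mu)=r_x(1+E_x)$. Induction from $r_0=b_0=1$ yields

$$\mathbb E\,\gamma^{-J_x}=r_x+(r_x-b_x)E_x. \tag{5.10}$$

There are $O(N)$ particles. Each multiplies the variance of $\gamma^{-J}$ by $\gamma^{-2}$ and adds $O(N^{-2})$ to it. Hence

$$\operatorname{Var}\big(\gamma^{-J_x}\big)=O(1/N). \tag{5.11}$$

**The ratios $R_x$.** For $0<a<1$ and $0\le u\le\alpha$ we have, uniformly in $i$,

$$\log\frac{(a\gamma^u)_i}{(a)_i}=u\log\frac{1-a\gamma^i}{1-a}+O\Big(\frac1{N(1-a)}\Big).$$

To see this, put $\omega(t)=\log(1-a\gamma^t)$, whose derivative is positive and decreasing. The numbers $\omega(l+u)-\omega(l)$ and $u\,(\omega(l+1)-\omega(l))$ differ by at most $u\,(\omega'(l)-\omega'(l+\lceil\alpha\rceil))$. The sum of these errors over $l$ is $O(\omega'(0))$, as claimed.

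It follows that $\log R_x(i)=Q_x(\gamma^i)+O(1/x)$. Dropping the index $x$ on $v$, $r$ and $b$, the function $Q_x$ is

$$Q_x(w)=-v\log w+(\alpha+v)\log\frac{1-rw}{1-r}-\alpha\log\frac{1-bw}{1-b}.$$

Apply the weighted inequality of arithmetic and geometric means to $1-bw=(1-rw)+(r-b)w$, with weights $(\alpha+v)/\alpha$ and $|v|/\alpha$. For $0<w<1/r$ this gives

$$Q_x(w)\le Q_x^*=\sigma(v)+v\log(r-b)-(\alpha+v)\log(1-r)+\alpha\log(1-b). \tag{5.12}$$

Equality holds at

$$\frac1w=r+(r-b)\,\frac{\alpha+v}{|v|}.$$

By (5.8) this value equals the mean (5.10) up to $O(1/N)$. The counter thus concentrates at the maximum of $Q_x$.

We bound the expectation in (5.9) from above by (5.12) and from below by Jensen's inequality. For $x\ge\epsilon N$ the function $Q_x$ is uniformly Lipschitz in $1/w$ on the relevant range. So (5.11) gives $\mathbb E\,Q_x(\gamma^{J_x})=Q_x^*+o(1)$ for these sites. For all $x$, both $|Q_x(\gamma^{J_x})|$ and $|Q_x^*|$ are at most $C\log(2N/x)$. The sites $x<\epsilon N$ therefore contribute $O(N\epsilon\log(1/\epsilon))$. Letting $\epsilon\to0$, we conclude that

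$$\log\Psi(k)=\sum_{x=1}^Nk_x\log\theta_x+\sum_{x=1}^NQ_x^*+o(N). \tag{5.13}$$

**The limit.** Pass to a subsequence along which $\xi_N\to\xi$. By (5.8) the profile $\log\theta_x$ converges uniformly to the admissible profile $\varphi$ with $\varphi'=\lambda v$, where

$$\log\frac{\alpha+v(t)}{|v(t)|}=\xi+\lambda\big(\kappa([0,t])+\alpha t\big)\quad\text{for almost every }t. \tag{5.14}$$

The left side is $\sigma'(v)$. After an integration by parts, (5.14) says that the first variation of $\int\varphi\,d\kappa+A(\varphi)$ vanishes. This functional is convex, so $\varphi$ minimises it.

By dominated convergence, $N^{-1}\sum_xQ_x^*$ tends to the integral of (5.12) with $b=e^{-\lambda\alpha t}$ and $r=b\,e^{\varphi_--\varphi}$. In this integral

$$v\log(r-b)=-\alpha t\varphi'+\frac{\varphi'}\lambda\log\big(e^{\varphi_--\varphi}-1\big),\qquad(\alpha+v)\log(1-r)=-\frac{r'}{\lambda r}\log(1-r).$$

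The term $-\alpha t\varphi'$ integrates to $\alpha\int\varphi\,dt-\alpha\varphi_+$. The other two terms are total derivatives, and their integrals depend only on $\varphi_\pm$, $\lambda$ and $\alpha$. Hence

$$\frac1N\log\Psi(k)\longrightarrow\min_\varphi\Big[\int\varphi\,d\kappa+A(\varphi)\Big]+C_0,$$

where $C_0$ depends neither on $\kappa$ nor on the subsequence. Taking $k=0$, for which $\Psi=1$, shows that $C_0=-\min A$. This proves (5.5) and completes the proof of (5.4).

## 6 Limiting cases

**Product states.** Condition (i) with $n=0$ gives the homogeneous product measure for $\theta_-=\theta_+$. Condition (ii) with $n=0$ gives the reversible product measure with $\theta_x=\mu^x\theta_-$. At weak asymmetry these two states become the boundaries of regime (b).

**Spin $\frac12$.** For $\mu=\gamma$ we have $p(m)=1$ and $g(w)=1/(1-w)$. The weight (3.9) reduces to $\prod_x\theta_x$, and $\langle\cdot\rangle$ is a nested Jackson sum of the kind found in [15].

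**Rational limit.** The following formal computation is a check against [13]. Let $\gamma\to1$ at fixed $N$ and $\theta_-<\theta_+$. The weights (3.9) approach the density $\prod_x(\theta_{x+1}-\theta_x)^{2s-1}$, and $G^2$ tends to $\prod_x(1-\theta_x)^{-4s}$. In the variables $\theta_x/(1-\theta_x)$ their product is the ordered Dirichlet law found there.

Similarly, $\sigma(\varphi'/\lambda)=\alpha\log|\varphi'|+\text{const}+o(1)$ as $\lambda\to0$. Up to a constant, $B$ then becomes $-\alpha\int\log|(e^\varphi/(1-e^\varphi))'|\,dt$. This is the non-local term of [6, 13].

**Fixed asymmetry.** Keep $\gamma$ fixed and suppose that $u=\mu\theta_-/\theta_+<1$. In (3.4), a factor $T_x$ keeps the index $i$ with weight at most $\theta_+u\gamma^i$. It raises the index with a weight between $1-\mu\gamma^i$ and $1$. Furthermore,

$$(u)_\infty\le\theta_+^{-i}F_{N+1}(\theta_+;i)\le\frac1{(\mu)_\infty}.$$

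For a lower bound we keep only the term in which every factor raises the index. For an upper bound we sum a geometric series at each value of $i$. With $C=1/((\mu)_\infty(u)_\infty)$ this gives $C^{-1}\le\theta_+^{-|k|}\Psi(k)\le C$, and so

$$C^{-2}\le\frac{\pi(m)}{\nu_{(\theta_+,\dots,\theta_+)}(m)}\le C^2\qquad\text{for all }m\text{ and }N.$$

The large deviations are then local and independent of $\theta_-$. The same behaviour was found in [7] for the macroscopic functional at strong field.

## 7 Conclusion

We obtained the steady state (3.6) of the open non-compact XXZ chain for arbitrary spin. The key step was to identify the dynamics of the fugacities with a closed chain, whose Hamiltonian is symmetric. The solution gave a microscopic proof of the large deviation principle (5.4) for all fields and boundary densities, with no use of a dynamical large deviation principle.

The argument needs the left and right hopping terms to have the relative weight dictated by the XXZ Hamiltonian. For the general weights allowed in [9] the detailed balance (2.3) is lost, and we make no claim about that case.

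Relations (4.5) and (4.6) also contain dynamical information. They show that the master equation maps $\nu_\theta$ to $\sum_{\theta'}\mathcal K(\theta,\theta')\frac{G(\theta')}{G(\theta)}(\nu_{\theta'}-\nu_\theta)$. Under (3.8) the relaxation of these product states is therefore governed by a finite reversible chain. It would be interesting to study this chain by Bethe ansatz, and to look for a similar structure in chains of higher rank.

## A Special functions

We use two formulas from [24]. The q-binomial theorem states that

$$\sum_{l\ge0}\frac{(a)_l}{(\gamma)_l}\,w^l=\frac{(aw)_\infty}{(w)_\infty},\qquad|w|<1.$$

It implies the product form of $g$ and relation (4.8). The q-Saalschütz sum, in the form we need, reads

$$\sum_{k=0}^n\frac{(a)_k\,(w)_k\,(\gamma^{-n})_k}{(\gamma)_k\,(\mu w)_k\,(a\gamma^{1-n}/\mu)_k}\,\gamma^k=\frac{(\mu w/a)_n\,(\mu)_n}{(\mu w)_n\,(\mu/a)_n}. \tag{A.1}$$

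Reversing the order of the factors in (2.2) gives

$$\mu^kc(n,k)=\frac{\gamma^k\,(\gamma^{-n})_k}{(1-\gamma^k)\,(\gamma^{1-n}/\mu)_k}.$$

Differentiate (A.1) with respect to $a$ at $a=1$, and subtract the same identity at $w=0$. The result is

$$\sum_{k=1}^n\mu^kc(n,k)\Big[\frac{(w)_k}{(\mu w)_k}-1\Big]=-\sum_{i=0}^{n-1}\frac{\mu w\gamma^i}{1-\mu w\gamma^i}. \tag{A.2}$$

Since $g(\gamma^kw)/g(w)=(w)_k/(\mu w)_k$ and $\Phi(w)-\Phi(\gamma w)=w/(1-w)$, this is (2.4).

Relation (A.2) is an identity of rational functions. We may therefore replace $(\gamma,\mu,w)$ by $(\gamma^{-1},\mu^{-1},\mu w/\gamma)$. This sends $\mu^kc(n,k)$ to $-c(n,k)$ and gives

$$\sum_{k=1}^nc(n,k)\Big[\prod_{i=1}^k\frac{1-\mu w\gamma^{-i}}{1-w\gamma^{-i}}-1\Big]=\sum_{i=1}^n\frac{w\gamma^{-i}}{1-w\gamma^{-i}},$$

which is (2.5).
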